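\documentclass[twocolumn,nofootinbib,prd]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\A}{{\cal A}}
\newcommand{\Sc}{{\cal S}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Extreme-mass-ratio mergers in massive gravity:\\
dipolar fluxes and collision spectra in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How strongly does a particle near a black hole radiate, if the graviton has a mass $\mu$? The available answers are numerical, and the two published values of the dipolar flux differ by a factor of sixty. We treat the problem analytically, in linearized massive gravity on a Schwarzschild background of mass $M$. A particle of mass $m_p$ on a wide circular orbit of radius $r_p$ and frequency $\Omega$ emits the dipolar flux $F(\mu/\Omega)\,m_p^2M^2/(9r_p^4)$ for every $\mu<\Omega$, where $F$ is an elementary function with $F(0)=1$. We extend this formula to any eccentricity and, for $\mu\to0$, to the strong-field region. For head-on collisions with $M\mu\ll1$ we obtain the low-frequency spectrum in all multipoles, at any nonzero initial speed. Its ultrarelativistic monopole integrates to $0.01267\,\mu m_p^2\gamma^2$, in agreement with the numerical fit. At finite boost $\gamma$, however, the monopole energy does not vanish with $\mu$.
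\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
General Relativity (GR) forbids monopolar and dipolar gravitational waves (GWs). A massive graviton has five polarizations and allows both. One of the new polarizations stays coupled to matter however small the mass $\mu$ is, a property known as the van Dam-Veltman-Zakharov (vDVZ) discontinuity~\cite{vDVZ,Hinterbichler}. To test such theories with GWs, one needs the strength of the extra emission.

The binary problem has been solved analytically in flat space, where the emission is quadrupolar~\cite{FinnSutton,Poddar}. For a particle of mass $m_p$ near a Schwarzschild black hole (BH) of mass $M$, the following is known from numerical work:

\noindent i. Cardoso, Castro and Maselli~\cite{CCM} found that a circular orbit of radius $r_p$ emits a dipolar flux $\sim0.6\,m_p^2M^2/r_p^4$ at small $M\mu$.

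\noindent ii. Cardoso, Duque, Maselli and Pere\~niguez~\cite{CDMP} later obtained $\approx10^{-2}\,m_p^2M^2/r_p^4$, with a peak when $\mu$ is comparable to the orbital frequency $\Omega$. Their forecasts for LISA and the Einstein Telescope rest on this value.

\noindent iii. A head-on collision with Lorentz factor $\gamma\gg1$ releases an energy $\sim0.01\,\mu m_p^2\gamma^2$ in the monopole~\cite{CCM}. The linear scaling with $\mu$ was seen again in quadratic gravity~\cite{AGP}.

Plunge waveforms have also been computed numerically~\cite{Seahra,Plunge}, and the source-free equations were recently separated on Kerr~\cite{DiasSantos}. We know of no analytical expression for the quantities in i--iii.

Here we derive such expressions. Our main result is that, for $r_p/M\to\infty$ at fixed $\nu=\mu/\Omega<1$,
\begin{subequations}\label{main}
\begin{align}
\dot E_{\ell=1}&=\frac19\,\frac{m_p^2M^2}{r_p^4}\,F(\nu)\,[1+o(1)]\,,\\
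F(\nu)&=(1-\nu^2)^{3/2}\,\frac{1+8\nu^2+\nu^4}{(1-\nu^2/2)^2}\,.
\end{align}
\end{subequations}
This corrects the coefficients in i and ii and gives the whole dependence on the graviton mass. It follows from a more general fact: when the wavelength is much larger than the BH, a single scalar equation determines the response of the hole in all polarizations. The same fact yields the collision spectrum, Eq.~\eqref{spectrum}.

Several ingredients are borrowed. Splitting off a scalar is the usual St\"uckelberg explanation of the vDVZ discontinuity~\cite{Hinterbichler}. Our treatment of collisions extends Smarr's zero-frequency limit~\cite{Smarr}. The proofs, given in the supplementary material, combine a mode theorem of H\"afner, Hintz and Vasy~\cite{HHV} with a rescaling argument familiar from gluing constructions in geometric analysis.

We set $G=c=1$ and use the signature $(-+++)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
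\section{Formalism and master equations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $g_{ab}$ be the Schwarzschild metric, $f=1-2M/r$ and $r_\star=r+2M\ln(r/2M-1)$. The particle follows a geodesic $y_p(\tau)$, and its conserved stress tensor
\begin{equation}
T^{ab}=m_p\int(-g)^{-1/2}u^au^b\,\delta^{(4)}(x-y_p)\,d\tau
\end{equation}
has trace $T$. The massive graviton obeys the Fierz-Pauli equation, which we normalize as in Ref.~\cite{CDMP}:
\begin{equation}
G^{(1)}_{ab}[h]+\frac{\mu^2}{2}(h_{ab}-g_{ab}h)=8\pi T_{ab}\,.\label{FP}
\end{equation}
In bigravity with proportional background metrics, the massive fluctuation satisfies the same equation with a rescaled coupling~\cite{Hassan}. This multiplies all its fluxes by one constant.

With $\Delta_Lh_{ab}=-\Box h_{ab}-2R_{acbd}h^{cd}$, Eq.~\eqref{FP} is equivalent to~\cite{CDMP}
\begin{gather}
\nabla^ah_{ab}=\nabla_bh\,,\qquad h=-\frac{16\pi}{3\mu^2}T\,,\nonumber\\
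(\Delta_L+\mu^2)h_{ab}=16\pi\Big(T_{ab}-\frac13\Pi_{ab}T\Big)\,,\label{FP2}
\end{gather}
where $\Pi_{ab}=g_{ab}-\mu^{-2}\nabla_a\nabla_b$. The terms in $\mu^{-2}$ make numerical work difficult at small mass, but they can be removed exactly. Define $\psi$ and $U_{ab}$ by
\begin{equation}
(\Box-\mu^2)\psi=4\pi T\,,\qquad h_{ab}=U_{ab}+\frac43\Pi_{ab}\psi\,.\label{split}
\end{equation}
On a Ricci-flat background $\Delta_L\Pi_{ab}\psi=-\Pi_{ab}\Box\psi$ and $\nabla^a\Pi_{ab}\psi=-\mu^{-2}\nabla_b(\Box-\mu^2)\psi$. Equations~\eqref{FP2} therefore become
\begin{gather}
(\Delta_L+\mu^2)U_{ab}=16\pi T_{ab}\,,\label{master}\\
\nabla^aU_{ab}=0\,,\qquad U^a{}_a=-4\psi\,.\label{constraints}
\end{gather}

We work at a real frequency $\omega>\mu$, one multipole at a time. Fields are regular on the future horizon and outgoing at infinity. Our Fourier conventions are $\sum_\omega e^{-i\omega t}$, over both signs of $\omega$, for bound orbits, and $\int e^{-i\omega t}d\omega/2\pi$ for collisions. We write
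\begin{equation}
\nu=\mu/\omega\,,\qquad w=\sqrt{1-\nu^2}\,,\qquad k=w\omega\,.
\end{equation}
At large distance in the direction $\bm n$,
\begin{equation}
U^{ab}\simeq\A^{ab}(\bm n)\frac{e^{i\Phi}}{r}\,,\qquad
\psi\simeq\Sc(\bm n)\frac{e^{i\Phi}}{r}\,,
\end{equation}
with $\Phi=kr_\star+(M\mu^2/k)\ln\omega r$. By Eq.~\eqref{constraints}, the amplitude is transverse to $k^a=(\omega,k\bm n)$ and has a known trace:
\begin{equation}
\A^{0b}=w\,n_i\A^{ib}\,,\qquad \A^a{}_a=-4\Sc\,.\label{transverse}
\end{equation}

The amplitude of $h^{ab}$ is then $\A^{ab}-\frac13(\eta^{ab}+k^ak^b/\mu^2)\A^c{}_c$. It is traceless, and its square is
\begin{equation}
\|\A\|^2=\A^{ab}\A^*_{ab}-\tfrac13|\A^a{}_a|^2\,.\label{norm}
\end{equation}
Let $A,B$ label the two directions orthogonal to $\bm n$. Transversality gives $\A^a{}_a=\nu^2\A_{nn}+\A_{AA}$ and
\begin{align}
\|\A\|^2={}&\tfrac16|2\nu^2\A_{nn}-\A_{AA}|^2+2\nu^2|\A_{nA}|^2\nonumber\\
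&+|\A_{AB}-\tfrac12\delta_{AB}\A_{CC}|^2\,.\label{helicity}
\end{align}
The three terms carry helicity $0$, $\pm1$ and $\pm2$. The GW stress tensor used in Refs.~\cite{CCM,CDMP} reduces to $\langle\partial_ah_{cd}\partial_bh^{cd}\rangle/32\pi$. For bound orbits and collisions it gives, respectively,
\begin{subequations}\label{flux}
\begin{align}
\dot E&=\sum_{\omega>\mu}\frac{\omega k}{16\pi}\oint\|\A\|^2d^2n\,,\\
\frac{dE}{d\omega}&=\frac{\omega k}{32\pi^2}\oint\|\A\|^2d^2n\,.
\end{align}
\end{subequations}

The scalar amplitude follows from the usual Green function:
\begin{equation}
\Sc_{\ell m}=\frac{2\pi}{ik}\int u_\ell(r)\,T_{\ell m}(r)\,r\,dr\,.\label{Slm}
\end{equation}
Here $u_\ell$ is ingoing at the horizon, has incident part $e^{-i\Phi}$, and solves
\begin{equation}
\frac{d^2u_\ell}{dr_\star^2}+\Big[\omega^2-f\Big(\mu^2+\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\Big)\Big]u_\ell=0\,.\label{KG}
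\end{equation}

\subsection{The massless limit}\label{sec:massless}
At $\mu=0$, Eq.~\eqref{master} and the divergence constraint describe the trace-reversed metric perturbation of GR in Lorenz gauge. Section~S2 of the supplementary material proves that $\A^{ab}$ converges to its GR value when $\mu\to0$ at fixed $M$ and $\omega$. Now rewrite Eq.~\eqref{norm} as
\begin{equation}
\|\A\|^2=\big(\A^{ab}\A^*_{ab}-\tfrac12|\A^a{}_a|^2\big)+\tfrac83|\Sc|^2\,.
\end{equation}
The bracket is the GR expression. Hence, in each multipole and at each frequency,
\begin{equation}
\lim_{\mu\to0}\dot E=\dot E_{\rm GR}+\frac{\omega^2}{6\pi}|\Sc_{\ell m}|^2_{\mu=0}\,,\label{massless}
\end{equation}
and likewise for $dE/d\omega$, with the last term divided by $2\pi$. That term is the flux of a massless scalar charge $m_p/\sqrt3$ in Gaussian units. No weak-field or slow-motion assumption enters.

\subsection{The low-frequency limit}\label{sec:low}
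Next let $M\omega\to0$, while $\nu$ tends to a value in $[0,1)$. Choose the unit of length so that $\omega=1$. The BH then shrinks to a point, and so does a bound orbit, since $r_p\propto M^{1/3}$. By linearity we may normalize the source so that $m_p=1$ for a collision and $m_pr_p=1$ for a bound orbit.

The BH does not drop out in this limit, because it absorbs energy and momentum from the particle. Its response is, however, only mildly singular. Section~S3 proves that in each multipole
\begin{equation}
|U_{ab}|\le C\,r^{-5/2}\qquad(2M\le r\le1)\,,\label{bound}
\end{equation}
with $C$ independent of $M$.

In flat space, the Cartesian components of a source-free outgoing wave are sums of terms $h^{(1)}_L(kr)Y_{Lm}$, which diverge as $r^{-L-1}$. The bound~\eqref{bound} allows only $L=0,1$. A wave emitted from the origin thus has an \emph{affine} amplitude, by which we mean that its components have degree at most one in $\bm n$.

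Transverse affine amplitudes are easy to classify. Write $\A^{ij}=P^{ij}+Q^{ijl}n_l$. The even part of $\A^{00}$ is $w^2P^{ij}n_in_j$. It must be constant, so $P^{ij}=P\delta^{ij}$. The even part of $\A^{0j}$ is $wQ^{ijl}n_in_l$. It must also be constant, so $Q^{ijl}+Q^{lji}=2Q^j\delta^{il}$ for some vector $\bm Q$. This fixes $Q^{ijl}$, because a tensor symmetric in $ij$ and antisymmetric in $il$ vanishes. We find
\begin{subequations}\label{affine}
\begin{align}
\A^{ij}&=P\delta^{ij}+Q^in^j+Q^jn^i-\delta^{ij}\,\bm Q\cdot\bm n\,,\\
\A^a{}_a&=(2+\nu^2)P-(2-\nu^2)\,\bm Q\cdot\bm n\,.
\end{align}
\end{subequations}
Neither coefficient in the last line vanishes for $0\le\nu<1$. Therefore \emph{a transverse affine amplitude is determined by its trace}, and the trace is supplied by $\psi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytical results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
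\subsection{Head-on collisions}
Let the particle fall radially with velocity $\bm\beta\neq0$ at infinity. Set $\beta^a=(1,\bm\beta)$ and $x=w\,\bm\beta\cdot\bm n=w\beta\cos\theta$.

As $M\omega\to0$ the worldline tends to a straight half-line ending at the origin. Let $U_p$ be the flat-space field obtained by integrating this source against the outgoing Green function of Eq.~\eqref{master}. Its multipoles grow at most logarithmically as $r\to0$, and its amplitude is
\begin{equation}
\A_p^{ab}=4\!\int\! e^{-ik_cy^c}\,T^{ab}\,d^4y=\frac{{\cal N}\beta^a\beta^b}{1-x}\,,
\end{equation}
where ${\cal N}=-4im_p\gamma/\omega$.

By Eq.~\eqref{bound}, a subsequence of the exact solutions converges on $r>0$. The limit differs from $U_p$ by a source-free outgoing wave of size $O(r^{-5/2})$, so $\A-\A_p$ is affine. It is also traceless, because $\psi$ tends to its flat-space value (Sec.~S3).

Let $\hat\A$ be the transverse tensor with the same spatial components as $\A_p$. From Eq.~\eqref{transverse},
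\begin{equation}
\A_p^{0j}-\hat\A^{0j}={\cal N}\beta^j\,,\quad
\A_p^{00}-\hat\A^{00}={\cal N}(1+x)\,.
\end{equation}
Thus $\A-\hat\A$ is affine and transverse, with trace $-{\cal N}(1+x)$. Equation~\eqref{affine} gives
\begin{align}
\frac{\A^{ij}}{\cal N}={}&\frac{\beta^i\beta^j}{1-x}-\frac{\delta^{ij}}{2+\nu^2}\nonumber\\
&+\frac{w(\beta^in^j+\beta^jn^i)-x\,\delta^{ij}}{2-\nu^2}\,.\label{Aplunge}
\end{align}
The limit is unique, so the whole sequence converges. Inserting it in Eqs.~\eqref{helicity} and \eqref{flux}, we obtain
\begin{equation}
\frac{dE}{d\omega\,d^2n}=\frac{w\,m_p^2\gamma^2}{2\pi^2}
\Big(\frac{b_0^2}{6}+2b_1^2+\frac{b_2^2}{2}\Big)\,,\label{spectrum}
\end{equation}
where
\begin{align}
b_0&=\frac{2(1-\beta^2)+3\beta^2\sin^2\theta}{1-x}-\frac{6}{2+\nu^2}-\frac{6x}{2-\nu^2}\,,\nonumber\\
b_1&=\frac{\nu\beta\sin\theta\,(w+\beta\cos\theta)}{(2-\nu^2)(1-x)}\,,\quad
b_2=\frac{\beta^2\sin^2\theta}{1-x}\,.\nonumber
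\end{align}
For $\nu\to0$ the $b_2$ term is Smarr's GR result~\cite{Smarr}, $b_1$ vanishes, and $b_0\to-(1-\beta^2)/(1-x)$ gives the scalar term of Eq.~\eqref{massless}.

Only the angular average of $b_0$ contributes to the monopole. With $\Lambda=\artanh(w\beta)/(w\beta)$,
\begin{subequations}\label{mono}
\begin{align}
\frac{dE_{\ell=0}}{d\omega}&=\frac{w\,m_p^2\gamma^2}{3\pi}\langle b_0\rangle^2\,,\\
\langle b_0\rangle&=(2+\beta^2)\Lambda-\frac{3(\Lambda-1)}{w^2}-\frac{6}{3-w^2}\,.
\end{align}
\end{subequations}
Reference~\cite{CCM} used the ultrarelativistic source. For $\beta\to1$ we have
\begin{equation}
\frac{dE_{\ell=0}}{d\omega}=\frac{3m_p^2\gamma^2}{\pi}\frac{\nu^4}{w^3}
\Big[\frac{\artanh w}{w}-\frac{3}{3-w^2}\Big]^2.\label{null}
\end{equation}
The integral of this limiting spectrum over $\omega>\mu$ is (Sec.~S4)
\begin{align}
E_{\ell=0}&=\Big[\frac{\ln(2+\sqrt3)}{\sqrt2}-\frac{3\sqrt6}{8}\Big]\mu m_p^2\gamma^2\nonumber\\
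&\simeq0.01267\,\mu m_p^2\gamma^2\,.\label{E0}
\end{align}
The numerical estimate $0.01\,\mu m_p^2\gamma^2$~\cite{CCM} is an independent check of the method.

The proportionality to $\mu$ arises only if $\gamma\to\infty$ is taken first. At finite $\gamma$, Eq.~\eqref{mono} has a plateau for $\mu\ll\omega\ll1/M$,
\begin{equation}
\frac{dE_{\ell=0}}{d\omega}\to\frac{m_p^2}{3\pi\gamma^2}\Big(\frac{\artanh\beta}{\beta}\Big)^2\,.
\end{equation}
The $\mu\to0$ monopole spectrum of Sec.~\ref{sec:massless} is therefore not identically zero. By Fatou's lemma, the total monopole energy stays bounded away from zero as $\mu\to0$ at fixed $M$ and $\gamma$.

\subsection{Particles in circular and eccentric motion}
We start with the massless limit. A circular geodesic has $\Omega^2=M/r_p^3$ and
\begin{equation}
T_{\ell m}=-\frac{m_p}{r_p^2}\sqrt{1-\frac{3M}{r_p}}\;Y^*_{\ell m}\Big(\frac\pi2,0\Big)\,\delta(r-r_p)\,.
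\end{equation}
GR has no dipolar flux, and $|Y_{11}(\pi/2,0)|^2=3/8\pi$. Equations~\eqref{Slm} and \eqref{massless} then give, for every $r_p>3M$,
\begin{equation}
\lim_{\mu\to0}\dot E_{\ell=1}=\frac{m_p^2}{4r_p^2}\Big(1-\frac{3M}{r_p}\Big)|u_1(r_p)|^2\,,\label{strong}
\end{equation}
with $u_1$ evaluated at $\omega=\Omega$, $\mu=0$. This flux is never zero, since $u_1$ and $u_1^*$ have a nonzero Wronskian.

For wide orbits we use the standard low-frequency solution of Eq.~\eqref{KG}, in which the static solution $r(r-M)$ is matched to the free wave $-2krj_1(kr)$~\cite{Unruh}:
\begin{equation}
u_1\simeq-\frac23k^2r(r-M)\Big(1-\frac{k^2r^2}{10}\Big)\,.\label{u1}
\end{equation}
At $r\sim r_p$ the relative error of $|u_1|$ is $O(M\omega)$. Equation~\eqref{strong} becomes
\begin{equation}
\frac19\frac{m_p^2M^2}{r_p^4}\Big[1-\frac{26}{5}\frac{M}{r_p}+O\Big(\frac{M^{3/2}}{r_p^{3/2}}\Big)\Big]\,.\label{PN}
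\end{equation}

Now let $\nu$ be finite, and consider any wide bound orbit. Let $\bm d$ be the Fourier coefficient of $m_p\bm y_p(t)$ at frequency $\omega$. Equations~\eqref{Slm} and \eqref{u1} give $\Sc\to-ik\,\bm n\cdot\bm d$. In the limit of Sec.~\ref{sec:low} the source has shrunk to the origin, so the entire amplitude is affine. Equation~\eqref{affine} fixes it:
\begin{equation}
P=0\,,\qquad \bm Q=-\frac{4ik\,\bm d}{2-\nu^2}\,.\label{Q}
\end{equation}
Its components are $\A_{nn}=Q_n$, $\A_{nA}=Q_A$ and $\A_{AB}=-Q_n\delta_{AB}$. Hence
\begin{equation}
\|\A\|^2=\tfrac23(1+\nu^2)^2|Q_n|^2+2\nu^2|Q_A|^2\,,
\end{equation}
whose angular average is $\frac29(1+8\nu^2+\nu^4)|\bm Q|^2$. The flux at this frequency is
\begin{equation}
\dot E=\frac29\,\omega^4|\bm d|^2F(\mu/\omega)\,.\label{dipole}
\end{equation}
A circular orbit has $\omega=\Omega$ and $|\bm d|^2=m_p^2r_p^2/2$, which proves Eq.~\eqref{main}. Its value at $\nu=0$ agrees with Eq.~\eqref{PN}.

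For semimajor axis $r_p$ and eccentricity $e$, the Bessel expansion of Kepler motion gives the leading flux in each harmonic $j>\mu/\Omega$:
\begin{align}
\dot E_j={}&\frac29\frac{m_p^2M^2}{r_p^4}\,j^2F\Big(\frac{\mu}{j\Omega}\Big)\nonumber\\
&\times\Big[J_j'(je)^2+\frac{1-e^2}{e^2}J_j(je)^2\Big]\,.
\end{align}

A massive scalar would show only the factor $(1-\nu^2)^{3/2}$ of $F$, and its flux would decrease with the mass. The spin-2 flux first increases. The function $\ln F$ is concave in $\nu^2$, with a single maximum $F\simeq3.30$ at $\nu\simeq0.71$, and $F\ge1$ for all $\nu\le0.94$. This accounts for the peak reported in Ref.~\cite{CDMP}. The ratio of helicity-one to helicity-zero power is $6\nu^2/(1+\nu^2)^2$.

Our coefficient $1/9$ includes both $m=\pm1$. A calculation that keeps only one of them should find $1/18$. Either number lies well between the estimates $0.6$~\cite{CCM} and $10^{-2}$~\cite{CDMP}, both of which were quoted as approximate. Equation~\eqref{PN} shows that the approach to the asymptotic value is slow. We have not repeated those computations and cannot say where the differences originate.

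%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Dipolar emission is usually parametrized as $\dot E=\dot E_{\rm GR}(1+Br_p/M)$~\cite{BYC}. Dividing Eq.~\eqref{main} by the quadrupole flux $32m_p^2M^3/5r_p^5$ gives
\begin{equation}
B=\frac{5}{288}F(\mu/\Omega)\,.
\end{equation}
Thus $B\ge0.017$ whenever $\mu\le0.94\,\Omega$. This is almost nine times the value $2\times10^{-3}$ adopted in Ref.~\cite{CDMP}, and three orders of magnitude above the LISA sensitivity $B\sim10^{-5}$ quoted there.

The denominators $2\mp\nu^2$ describe the dynamics of the hole. Displacing it by $\bm X$ produces the field $-2\nabla_a\nabla_b[(r-M)\bm X\cdot\bm n]$, which matches a wave with $\bm Q=2ikM\bm X$. Equation~\eqref{Q} then reads
\begin{equation}
M\ddot{\bm X}+\tfrac12\mu^2M\bm X=-m_p\ddot{\bm y}_p\,,
\end{equation}
so the BH recoils as an oscillator of frequency $\mu/\sqrt2$. We interpret this as the small-mass limit of the isolated dipole mode of Ref.~\cite{BCP}, whose frequency was fitted by $0.72\,\mu(1-M\mu)$. The other denominator vanishes at $\omega=i\mu/\sqrt2$, corresponding to the monopole instability~\cite{GL,BCP}. Both values are known for the five-dimensional black string, whose perturbations with wave number $\mu$ obey the vacuum form of Eq.~\eqref{FP}. Its long elastic and sound waves have squared speeds $1/2$ and $-1/2$~\cite{Blackfold}. We did not use this information, so it is a second check.

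Our results concern the flux at infinity and real frequencies, and they leave out the growth of the unstable monopole. The formulae at finite $\nu$ are limits taken at fixed multipole and fixed $\nu$. We give no rate of convergence, and we do not cover the narrow threshold region $w\lesssim M\omega$. The BH enters the proof of Eq.~\eqref{bound} only through its stationary modes, which have the same structure on Kerr~\cite{AHW}. We therefore expect Eqs.~\eqref{spectrum} and \eqref{dipole} to hold for any subextremal spin, but have not proved it.

Finally, the calculation is linear, and Vainshtein screening~\cite{Vainshtein} of the small body could weaken the emission. The small body must also source the massive field as ordinary matter does. In bigravity with proportional metrics, any vacuum solution of GR remains a solution~\cite{Hassan}, so two such BHs need not emit massive gravitons at all. The natural targets for Eq.~\eqref{main} are compact stars orbiting BHs.

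%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Supplementary material}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{S1. The radial problem}
We use ingoing Kerr-Schild coordinates, with time $\tilde t=t+r_\star-r$. The norm in Eq.~\eqref{bound} refers to Cartesian components in these coordinates. Factor out $e^{-i\omega\tilde t}$, expand in flat-space tensor harmonics, and collect the radial functions of one multipole in a vector $\bm U(r)$. The metric and its inverse are polynomial in $M/r$, so Eq.~\eqref{master} takes the form
\begin{equation}
f(r\partial_r)^2\bm U+{\sf K}_1\,r\partial_r\bm U+{\sf K}_0\bm U=-16\pi r^2\bm T\,.\label{radial}
\end{equation}
The matrices ${\sf K}_{0,1}$ are polynomial in $M/r$, $\omega r$ and $\mu r$. \emph{Regular} means analytic at $r=2M$.

For a bound orbit, $\bm T$ is a measure supported between periastron and apastron, with $\int r^2|\bm T|dr\le Cm_p$. For a collision,
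\begin{gather}
T^{ab}\propto\frac{m_pu^au^b}{r^2u^r}\,e^{i\omega\tilde t_p(r)}\,,\qquad \tilde t_p(2M)=0\,,\nonumber\\
u^r=-\sqrt{\gamma^2-f}\,,\qquad u^{\tilde t}=\frac{1}{\gamma-u^r}-u^r\,.\nonumber
\end{gather}
This source is holomorphic on the disk $D=\{|r-2M|\le M/2\}$. It obeys $|\bm T|\le Cm_p/|r|^2$ on $D$ and for real $r\ge2M$, uniformly for bounded $M\omega$ at fixed $\gamma>1$.

We need five facts. The first three concern sequences of solutions whose parameters and sources converge.

\emph{(a) Bounded solutions have convergent subsequences.} Take a compact interval free of singular points. By variation of constants, a bound on $\bm U$ and on the integrated source bounds the Cauchy data. A subsequence of the data converges, and so do the solutions.

\emph{(b) Limits of regular solutions are regular.} Use $M$ as the unit of length. Regular solutions are holomorphic on $D$. If their Cauchy data converge at $r=5M/2$, integrating Eq.~\eqref{radial} along $\partial D$ gives uniform convergence there. The maximum principle extends it to all of $D$. This holds also when $M\omega\to0$.

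\emph{(c) Limits of outgoing solutions are outgoing, and the amplitudes converge.} Let $\bm u$ collect the components of $rU_{ab}$ in the static orthonormal frame. This frame is parallel along the radial direction, so
\begin{equation}
\frac{d^2\bm u}{dr_\star^2}+(\omega^2-f\mu^2-{\sf W})\bm u=-16\pi fr\bm T\,,
\end{equation}
with ${\sf W}=O(r^{-2})$ and $\bm T$ in the same frame. The functions $e^{\pm i\Phi}$ solve the homogeneous equation up to $O(r^{-2})$. The outgoing solution with a given amplitude thus solves a Volterra equation with an integrable kernel.

For a collision, the source integrals have integrands of size $1/r$ and phases $\omega t_p\pm\Phi$. The derivatives of these phases tend to $-\omega/\beta\pm k\ne0$, so one integration by parts makes the tails $O(1/r)$. For $\nu>0$ this covers a null particle as well.

All these bounds are locally uniform for $k>0$, including at $M=0$ and $\mu=0$. The Cauchy data at a fixed large radius are therefore an injective linear function of the amplitude plus a source term, both continuous in the parameters. The claim follows.

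\emph{(d) The constraints hold automatically.} Let $\mu>0$ and let $U_{ab}$ be a regular outgoing solution of Eq.~\eqref{master}. Then $U^a{}_a+4\psi$, $V_b=\nabla^aU_{ab}$ and $\nabla^bV_b$ are regular, outgoing and annihilated by $\Box-\mu^2$. For a source-free Klein-Gordon or Proca mode of real frequency, the energy fluxes into the horizon and to infinity are nonnegative and add up to zero. The outgoing amplitude thus vanishes, and with it the mode. This removes the two scalars. Then $V_b$ is a Proca field, and it vanishes too.

For $\omega>\mu$, the regular and the outgoing solutions each span half of the homogeneous solutions of Eq.~\eqref{radial}. Existence for the sourced problem therefore follows from uniqueness, which we show below in both limits.

\emph{(e) Massless modes.} We quote the following from Sec.~9 of Ref.~\cite{HHV}; see also Ref.~\cite{AHW}. Consider solutions of $\Delta_LU_{ab}=0$ on Schwarzschild that are smooth across the future horizon. At real $\omega\neq0$ there is no nonzero outgoing solution. The stationary solutions that decay at infinity form a seven-dimensional space, spanned by
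\begin{equation}
\nabla_{(a}\xi_{b)}\,,\quad \nabla_a\nabla_b[(r-M)Y_{1m}]\,,\quad \xi_{(a}Z^{m}_{b)}\,.
\end{equation}
Here $\xi=d\tilde t/r$, and $Z^m$ are the axial $\ell=1$ one-forms of the unit sphere.

These seven solutions lie in different harmonic sectors, and each falls off exactly as $r^{-2}$. Hence no nonzero regular stationary solution is $O(r^{-5/2})$.

\subsection*{S2. Proof of the massless limit}
Fix $M$, $\omega$ and the geodesic, and let $\mu\to0$. Suppose the Cauchy data of $\bm U$ at $r=5M/2$ are unbounded, and divide $\bm U$ by their norm. By (a)--(c), a subsequence converges to a nonzero, regular, outgoing solution of $\Delta_LU=0$. This contradicts (e). The same argument excludes homogeneous solutions at small $\mu$, which gives uniqueness and existence.

The data are therefore bounded. Every limit point is a regular outgoing solution of Eqs.~\eqref{master} and \eqref{constraints} at $\mu=0$. By (e) there is only one, the Lorenz-gauge solution of GR. By (c) the amplitudes converge to its amplitude.

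\subsection*{S3. Proof of the low-frequency bound}
We use the normalization of Sec.~\ref{sec:low}, and treat $\psi$ and $U_{ab}$ by the same argument. Take $s=1/2$ for $\psi$ in a collision, and $s=5/2$ for $U_{ab}$ in either problem. In each case
\begin{equation}
\sigma=\int_{2M}^{2}r^{s+1}|\bm T|\,dr
\end{equation}
stays bounded. For a collision this follows from $|\bm T|\le C/r^2$. For a bound orbit, $\sigma=O(m_pr_p^{3/2})=O(r_p^{1/2})$.

Write $\bm U$ for the field in question and set
\begin{equation}
N=\max_{2M\le r\le1}r^s|\bm U(r)|\,.
\end{equation}
Suppose that $N\to\infty$ along a sequence $M\to0$. Let $\rho$ be the radius of the maximum, and define $\bm V(z)=\rho^s\bm U(\rho z)/N$. Then $|\bm V(1)|=1$, and $|\bm V|\le z^{-s}$ for $2M/\rho\le z\le1/\rho$.

The function $\bm V$ solves Eq.~\eqref{radial} with parameters $(M/\rho,\omega\rho,\mu\rho)$. Its source has integral $O(\sigma/N)$ on compact parts of this range. The source also tends to zero on the rescaled disk $D$ and in the wave zone. By (a) and (b), a subsequence converges to a \emph{nonzero} source-free solution. After passing to a further subsequence, one of three cases occurs.

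\noindent i. \emph{$\rho/M$ stays bounded.} The limit is a regular, stationary, massless solution on Schwarzschild of size $O(r^{-s})$. For the tensor this contradicts (e). For the scalar, the regular static solutions are the Legendre polynomials $P_\ell(r/M-1)$, which do not decay.

\noindent ii. \emph{$\rho/M\to\infty$ and $\rho\to0$.} The Cartesian components of the limit are harmonic on $\mathbb R^3\setminus\{0\}$, so $\bm V$ is a finite sum of integer powers of $z$. It is bounded by $z^{-s}$ for all $z>0$. Since $s$ is not an integer, it vanishes.

\noindent iii. \emph{$\rho$ tends to a positive value.} By (c), the limit is an outgoing flat-space wave of size $O(r^{-s})$ at the origin. For the scalar it vanishes, since every $h_L^{(1)}$ is at least as singular as $1/r$. For the tensor, its amplitude is affine and transverse, with trace $\lim(-4\rho^s\Sc/N)$. If $\Sc$ is bounded, this trace is zero, and the wave vanishes by Eq.~\eqref{affine}.

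For the scalar, all three cases are contradictory, so $|\psi|\le Cr^{-1/2}$ in a collision. Any limit of $\psi$ then differs from the flat-space field $-\frac14(U_p)^a{}_a$ by a source-free outgoing wave of size $O(r^{-1/2})$, which must vanish. Thus $\Sc\to-\frac14(\A_p)^a{}_a$.

In particular $\Sc$ is bounded in a collision. It is also bounded for a bound orbit, by Eqs.~\eqref{Slm} and \eqref{u1}; the other multipoles of $\Sc$ carry further powers of the orbital velocity. Case iii is therefore contradictory for the tensor as well, and Eq.~\eqref{bound} follows.

A nonzero homogeneous solution is traceless by (d), and could be rescaled to make $N\to\infty$. None can thus exist at small $M$, which gives uniqueness and existence in this limit.

\subsection*{S4. The monopole integral}
Put $w=\tanh y$, $S=\sinh y$, $C=\cosh y$ and $H=2S^2+3$. Equation~\eqref{null} gives $E_{\ell=0}=(3/\pi)\mu m_p^2\gamma^2I$, with
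\begin{equation}
I=\int_0^\infty\frac{dy}{CS^2}\Big(\frac{yC}{S}-\frac{3C^2}{H}\Big)^2\,.
\end{equation}
By partial fractions, the integrand equals
\begin{equation}
\frac{d}{dy}\Big(\frac{2yC}{3S^2}-\frac{y^2}{3S^3}-\frac{1}{3S}\Big)
+\frac{4yS}{3H}+\frac{3C}{H^2}-\frac{2C}{H}\,.
\end{equation}
The expression under the derivative vanishes at both ends. The last two terms are elementary in the variable $S$ and give $-\pi\sqrt6/8$.

For the remaining term let $\cosh2y_0=2$, so that $\sinh y_0=1/\sqrt2$ and $2y_0=\ln(2+\sqrt3)$. Then
\begin{equation}
\frac SH=\frac{\sech(y-y_0)-\sech(y+y_0)}{4\sinh y_0}\,,
\end{equation}
and $\int_0^\infty(yS/H)\,dy=\pi y_0/(4\sinh y_0)$. Altogether,
\begin{equation}
I=\frac{\pi\sqrt2}{6}\ln(2+\sqrt3)-\frac{\pi\sqrt6}{8}\,,
\end{equation}
which gives Eq.~\eqref{E0}.

\end{document}
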